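\documentclass[a4paper,10pt]{amsart}
\usepackage{amsthm,amsfonts,amsmath,amssymb}
\usepackage{euscript}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{notat}[thm]{Notation}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\CA}{\EuScript{A}}
\newcommand{\CB}{\EuScript{B}}
\newcommand{\CC}{\EuScript{C}}
\newcommand{\CD}{\EuScript{D}}
\newcommand{\CE}{\EuScript{E}}
\newcommand{\CK}{\EuScript{K}}
\newcommand{\CM}{\EuScript{M}}
\newcommand{\CP}{\EuScript{P}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ol}{\overline}
\newcommand{\vt}{\mathbin{\overline{\otimes}}}
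\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\id}{id}

\begin{document}
\title[Hyperfinite realization of graded extensions]{Realization of graded extensions of amenable tensor C$^*$-categories over the hyperfinite II$_1$ factor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a countably generated tensor C$^*$-category can be realized as bimodules over the hyperfinite II$_1$ factor as soon as it has a group grading with amenable trivial component. The group and the extension data are arbitrary. This covers all crossed products of amenable categories by countable groups, and all countably generated unitary crossed braided categories. Each non-amenable category in this class has non-conjugate realizations.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Tensor C$^*$-categories \cite{lro, nt} describe the symmetries of subfactors and of low-dimensional quantum field theories. An action of such a category on a II$_1$ factor, or a realization, is a fully faithful unitary tensor functor to the finite bimodules over the factor. Every countably generated tensor C$^*$-category has a realization \cite{p5, y0, bhp}, and Giorgetti and Yuan \cite{gy} have extended this to rigid C$^*$-bicategories with finite-dimensional centers. The factors in these general results come from free products and they are not hyperfinite. Whether one can always use the hyperfinite II$_1$ factor $R$ is an old problem, recalled at the end of the introduction of \cite{gy}.

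Two general existence theorems over $R$ are classical. Hayashi and Yamagami \cite{hy} realized every amenable category, following Popa's work on amenable subfactors \cite{pa}. Jones \cite{j79} realized every pointed category, i.e., every countable group with a 3-cocycle, with no amenability assumption. The first theorem rests on random walks, the second one on Bernoulli shifts. Further non-amenable examples come from subgroups and totally disconnected groups \cite{bh, av}, and from quantum groups with enough finite-dimensional representations \cite{v, k}. There has also been recent progress on the Temperley--Lieb--Jones categories and on the related index problem, see \cite{k, ww, bn}.

In this paper we prove a common generalization of the two classical theorems. We realize over $R$ every extension $\CC=\oplus_{g\in\Gamma}\CC_g$ of an amenable category $\CC_e$ by a countable group $\Gamma$. The hypothesis can be stated without reference to a grading: it says that the adjoint subcategory of $\CC$, which is generated by the objects $X\otimes\ol{X}$ with $X$ simple, is amenable.

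There are two obstacles. Suppose first that $\CC=\CC_e\rtimes\Gamma$. The construction of \cite{hy} depends on a probability measure on the simple objects, which in general cannot be chosen $\Gamma$-invariant. For groups, one would restore the symmetry by taking the tensor product of all the $\Gamma$-translates of an action, but two actions of a tensor category have no tensor product. Secondly, in a general extension the components $\CC_g$ contain no invertible object. The group then acts on $\CC_e$ only by Morita equivalences, cf.\ \cite{eno}.

We proceed as follows. In Section \ref{sec:enl}, we consider enlargements of a tensor C$^*$-category. They are a tracial version of the centrally pointed bimodule categories of Hataishi and Yamashita \cite{hay}. A linearly ordered family of enlargements has a product, which corresponds to the braided tensor product of Yetter--Drinfeld algebras \cite{nv}. For amenable categories, this product preserves injectivity.

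In Section \ref{sec:coarse}, we produce an injective enlargement to start from. We prove that the coarse bimodule of a II$_1$ factor has a unitary half-braiding with every amenable category of bimodules whose left and right dimensions agree. This is a categorical counterpart of the 2-cohomology vanishing theorems of Ocneanu \cite{o}, Masuda and Tomatsu \cite{mt} and Popa \cite{pv}.

In Section \ref{sec:crossed}, we multiply the $\Gamma$-translates of this enlargement in a random order. The result plays the role of a Bernoulli shift, and it removes the first obstacle.

In Section \ref{sec:graded}, we remove the second one. We embed every graded extension of an amenable category into the crossed product of a larger amenable category, built with the help of a Houghton group \cite{h}. We then obtain our main result.

\begin{thm}\label{thm:main}
Let $\CC=\oplus_{g\in\Gamma}\CC_g$ be a countably generated tensor C$^*$-category graded by a group $\Gamma$, and assume that $\CC_e$ is amenable.
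\begin{enumerate}
\item $\CC$ has a realization over the hyperfinite II$_1$ factor which is balanced, i.e., the left and right dimensions of each bimodule equal the intrinsic dimension.
\item If $\CC$ is not amenable, it has two such realizations which are not conjugate.
\end{enumerate}
\end{thm}

The second statement extends Jones' converse \cite{j83} to Ocneanu's theorem. It shows that the uniqueness theorems for amenable categories \cite{pa, t} do not hold for any further category in our class. Consequences for crossed braided categories and for rigid C$^*$-bicategories are given in Corollaries \ref{cor:braided} and \ref{cor:bicat}.

We do not settle the problem for all countably generated categories. For example, a Temperley--Lieb--Jones category of index greater than $4$ has a non-amenable adjoint subcategory, so our theorem neither implies nor uses the results of \cite{k, ww, bn}.

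\section{Tensor C$^*$-categories and their enlargements}\label{sec:enl}

A \textbf{tensor C$^*$-category} is assumed to be rigid, to have a simple unit $\one$, and to be closed under finite direct sums and subobjects. We take it to be strict and countably generated, so that the set $\Irr(\CD)$ of representatives of the simple objects of such a category $\CD$ is countable. We refer to Chapter 2 in \cite{nt} for the basic theory.

\begin{notat}
We write $XY$ for the tensor product of objects. We denote by $r_X\in\CD(\one,\ol{X}X)$ and $\ol{r}_X\in\CD(\one,X\ol{X})$ a standard solution of the conjugate equations, and by $d(X)=r_X^*r_X$ the dimension. The categorical trace $\Tr$ and the partial traces are not normalized, so $\Tr(1_X)=d(X)$. For every trace considered below, $\|x\|_2:=\Tr(x^*x)^{1/2}$. We put $N_{XY}^Z:=\dim\CD(Z,XY)$.
\end{notat}

A \textbf{realization} of $\CD$ over a II$_1$ factor $N$ is a fully faithful unitary tensor functor $F$ from $\CD$ to the finite $N$-$N$-bimodules. It is \textbf{balanced} if the left and right $N$-dimensions of $F(X)$ are $d(X)$ for every $X$. Two realizations are \textbf{conjugate} if they become unitarily monoidally isomorphic after transporting one of them along an isomorphism of the factors.

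We use freely Connes' theorem \cite{c} that injectivity, semidiscreteness and hyperfiniteness are equivalent, and that $R$ is the only injective II$_1$ factor with separable predual.

\subsection{Amenability and gradings}

The objects of $\CD$ act on $\ell^2(\Irr(\CD))$ by left and right multiplication, denoted by $\xi\mapsto X\xi$ and $\xi\mapsto\xi X$. These operators have norm at most $d(X)$, and $\CD$ is \textbf{amenable} if equality holds for all $X$, see \cite{hi} and Section 2.7 in \cite{nt}. Equivalently, there are finitely supported unit vectors $\xi_n\geq0$ such that
\begin{align}\label{eq:amen}
\langle X\xi_n,\xi_n\rangle\to d(X),\quad\forall X\in\CD.
\end{align}
By conjugation, one may use right multiplication instead.

A \textbf{grading} by a group $\Gamma$ is a decomposition $\CC=\oplus_{g\in\Gamma}\CC_g$ with $\CC_g\CC_h\subset\CC_{gh}$. After passing to a subgroup, we always assume that every $\CC_g$ is non-zero. In particular, $\Gamma$ is countable.

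\begin{lem}\label{lem:ext}
If $\CE=\oplus_{h\in H}\CE_h$ is graded by an amenable group $H$ and $\CE_e$ is amenable, then $\CE$ is amenable.
\end{lem}

\begin{proof}
Let $\eta_n$ satisfy \eqref{eq:amen} for $\CE_e$, and choose non-zero objects $X_h\in\CE_h$. For a finite set $\Phi\subset H$, put $\xi_n:=|\Phi|^{-1/2}\sum_{h\in\Phi}d(X_h)^{-1}X_h\eta_n$. If $Y\in\CE_k$, then $\ol{X}_{kh}YX_h\in\CE_e$, thus
\begin{align*}
\langle Y\xi_n,\xi_n\rangle=\frac{1}{|\Phi|}\sum_{h\in\Phi\cap k^{-1}\Phi}\frac{\langle\ol{X}_{kh}YX_h\eta_n,\eta_n\rangle}{d(X_{kh})d(X_h)}\to d(Y)\frac{|\Phi\cap k^{-1}\Phi|}{|\Phi|}.
\end{align*}
The case $Y=\one$ gives $\|\xi_n\|\to1$. Now let $\Phi$ run through a F\o lner sequence.
\end{proof}

\begin{prop}\label{prop:hy}
Every amenable tensor C$^*$-category has a balanced realization over $R$.
\end{prop}

\begin{proof}
By Theorem 7.6 in \cite{hy}, it has a realization $F$ over $R$. For simple $X$, the right and left dimensions of $F(X)$ are $d(X)\chi(X)$ and $d(X)\chi(X)^{-1}$ for some $\chi(X)>0$. Both are additive and multiplicative, so for simple $X,Y$ we have
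\begin{align*}
\sum_Z N_{XY}^Z\,d(Z)\chi(Z)^{\pm1}=d(X)d(Y)\big(\chi(X)\chi(Y)\big)^{\pm1}.
\end{align*}
Multiplying these two identities gives equality in the Cauchy--Schwarz inequality. Hence $\chi(Z)=\chi(X)\chi(Y)$ whenever $N_{XY}^Z\neq0$. A trace-scaling action of $\mathbb{R}_{>0}$ on $R\vt B(\ell^2)$ gives invertible $R$-$R$-bimodules $L_s$ of right dimension $s$, with coherent unitaries $L_s\otimes_RL_t\simeq L_{st}$. The external tensor products $F(X)\otimes L_{\chi(X)^{-1}}$ define a balanced realization over $R\vt R\simeq R$.
\end{proof}

\subsection{Enlargements and ordered products}

\begin{defn}\label{def:enl}
An \textbf{enlargement} of $\CD$ is a W$^*$-category $\CA$ with the same objects as $\CD$ and with separable preduals, which contains $\CD$ as a $*$-subcategory and has the following structure.
\begin{enumerate}
\item There are normal $*$-functors $a\mapsto1_Z\otimes a$ and $a\mapsto a\otimes1_Z$, for $Z\in\CD$, which extend those of $\CD$. They are strictly unital and associative in $Z$, and the left ones commute with the right ones.
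\item For $a\in\CA(X,X')$ and $b\in\CA(Y,Y')$, the interchange law
\begin{align}\label{eq:inter}
(a\otimes1_{Y'})(1_X\otimes b)=(1_{X'}\otimes b)(a\otimes1_Y)
\end{align}
holds if at least one of $a,b$ belongs to $\CD$.
\item There are faithful normal finite traces $\Tr$ on the algebras $\CA(X,X)$, extending those of $\CD$, with $\Tr(ab)=\Tr(ba)$ for $a\in\CA(X,Y)$, $b\in\CA(Y,X)$. The orthogonal projections $E:\CA(X,Y)\to\CD(X,Y)$ commute with the functors in (1).
\end{enumerate}
We call $\CA$ \textbf{injective} if every $\CA(X,X)$ is injective. We call it \textbf{saturated} if for every $X$ there are finitely many $\xi_i\in\CA(\one,X)$ with $\sum_i\xi_i\xi_i^*=1_X$.
\end{defn}

Whenever \eqref{eq:inter} holds, we denote its two members by $a\otimes b$. The map $E$ is $\CD$-bimodular, and on $\CA(X,X)$ it is the trace-preserving conditional expectation. By (2), the usual proof of Frobenius reciprocity works in $\CA$. Together with semisimplicity, it gives bijections
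\begin{equation}\label{eq:frob}
\begin{aligned}
\bigoplus_{U\in\Irr(\CD)}\CA(U,\one)\otimes\CD(X,UY)&\to\CA(X,Y),& (a,t)&\mapsto(a\otimes1_Y)t,\\
\bigoplus_{V\in\Irr(\CD)}\CA(V,\one)\otimes\CD(X,YV)&\to\CA(X,Y),& (b,t)&\mapsto(1_Y\otimes b)t.
\end{aligned}
\end{equation}

\begin{prop}\label{prop:prod}
Let $(\CA_j)_{j\in J}$ be enlargements of $\CD$, indexed by a countable linearly ordered set. There is an enlargement, called their \textbf{ordered product}, which is generated by copies of the $\CA_j$ and satisfies the following conditions.
\begin{enumerate}
\item[(a)] The interchange law \eqref{eq:inter} holds for $a\in\CA_i$, $b\in\CA_j$ and $i<j$.
\item[(b)] $E(a_1\cdots a_n)=E(a_1)\cdots E(a_n)$ for every increasing word, i.e., for composable $a_k\in\CA_{j_k}$ with $j_1<\dots<j_n$.
\end{enumerate}
It is unique up to a unique isomorphism fixing the $\CA_j$, and the increasing words span a dense $*$-subcategory. Moreover, let $J_1,J_2\subset J$ be such that one of them lies entirely before the other. If $x,x'$ are generated by the $\CA_j$, $j\in J_1$, and $y$ by the $\CA_j$, $j\in J_2$, then
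\begin{align}\label{eq:indep}
E(xyx')=E\big(xE(y)x'\big).
\end{align}
\end{prop}

\begin{proof}
Assume (a) and (b). For $a\in\CA_i(X,Z)$, $b\in\CA_j(Z,Y)$ and $i<j$, put $\hat a:=\ol{r}_Z^{\,*}(a\otimes1_{\ol{Z}})$. Then $a=(\hat a\otimes1_Z)(1_X\otimes r_Z)$, thus
\begin{align*}
ba=(\hat a\otimes1_Y)(1_{X\ol{Z}}\otimes b)(1_X\otimes r_Z).
\end{align*}
This rule turns every word into an increasing one, so (b) determines the trace of every word. Uniqueness and density follow.

We now construct the product of two enlargements $\CA<\CB$. Let $\CP_0(X,Y)$ be spanned by multilinear symbols $[a,b,t]$, where $a\in\CA(U,\one)$, $b\in\CB(V,\one)$, $t\in\CD(X,UYV)$ and $U,V$ are arbitrary objects, subject to
\begin{align*}
[as,bs',t]=[a,b,(s\otimes1_Y\otimes s')t]
\end{align*}
for morphisms $s,s'$ of $\CD$. It is the direct sum of the spaces $\CA(U,\one)\otimes\CB(V,\one)\otimes\CD(X,UYV)$ over $U,V\in\Irr(\CD)$. The composition
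\begin{align*}
[a',b',t'][a,b,t]:=\big[a'(a\otimes1_{U'}),\,b'(1_{V'}\otimes b),\,(1_U\otimes t'\otimes1_V)t\big]
\end{align*}
is well defined by Definition \ref{def:enl}(2) and associative by Definition \ref{def:enl}(1). By \eqref{eq:frob}, the symbols $[a,1,t]$ form a copy of $\CA$ and the symbols $[1,b,t]$ form a copy of $\CB$. The interchange law holds for $(a\otimes1)s\in\CA$ and $(1\otimes b)t\in\CB$, because both of its members are $[a,b,s\otimes t]$. We also have
\begin{align}\label{eq:both}
[a,b,t]=(a\otimes1_Y)(1_{UY}\otimes b)t=(1_Y\otimes b)(a\otimes1_{YV})t.
\end{align}
Conversely, the composition rule follows from \eqref{eq:both} and the interchange law. Hence $\CP_0$ is the universal linear category generated by $\CA$ and $\CB$ over $\CD$ subject to (a). The set of relations (a) is stable under taking adjoints and under tensoring with $1_Z$ on either side. Therefore these operations extend to $\CP_0$. The identities in Definition \ref{def:enl}(1),(2) hold since they hold on generators.

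Define $E_\CA[a,b,t]:=[a,E(b),t]$ and $E_\CB[a,b,t]:=[E(a),b,t]$. By the composition rule, $E_\CA$ is an $\CA$-bimodular projection onto $\CA$, and by Definition \ref{def:enl}(3) it restricts to $E$ on $\CB$. The symmetric statement holds for $E_\CB$. Put $E:=E\circ E_\CA=E\circ E_\CB$ and $\Tr:=\Tr\circ E$. Bimodularity gives (b) and \eqref{eq:indep}. It also gives $\Tr(cx)=\Tr(xc)$ for $c$ in $\CA$ or in $\CB$, so $\Tr$ is tracial. By (b), $E$ commutes with tensoring by $1_Z$ on either side.

Since $\CD$ has direct sums, \eqref{eq:both} shows that every morphism of $\CP_0$ is a single product $x=ab$ with $a\in\CA$, $b\in\CB$. For $c\in\CA$ we get
\begin{align*}
0\leq E(x^*c^*cx)=E\big(b^*E(a^*c^*ca)b\big)\leq\|c\|^2E(x^*x).
\end{align*}
Writing $x$ in the opposite order gives the same inequality for $c\in\CB$. Thus $\Tr$ is positive and $\CP_0$ acts boundedly in the GNS representation. Its weak closure is a W$^*$-category containing $\CA$ and $\CB$. Tensoring by $1_Z$ multiplies the trace by $d(Z)$, hence it extends normally. This is the product of $\CA$ and $\CB$.

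Finite families are obtained by iteration. By uniqueness, a subfamily generates its own ordered product, so infinite families are obtained by completing the inductive limit with respect to the trace. Finally, if $J_1$ lies before $J_2$, uniqueness identifies the product over $J_1\cup J_2$ with the two-fold product of the products over $J_1$ and $J_2$. This proves \eqref{eq:indep} in general.
\end{proof}

\subsection{Injectivity of ordered products}

The next result is a version of the fact that the symmetric enveloping algebra of an amenable subfactor is injective \cite{pse, m}. We need it for algebras which are not factors, and we give a direct proof.

\begin{prop}\label{prop:inj}
If $\CD$ is amenable, an ordered product of saturated injective enlargements of $\CD$ is saturated and injective.
\end{prop}

\begin{proof}
Saturation is inherited from any member of the family. It is enough to treat the product $\CP$ of $\CA<\CB$. By saturation, each $\CP(X,X)$ is a corner of a matrix algebra over $P:=\CP(\one,\one)$, so we only have to show that $P$ is injective.

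Let $\xi\geq0$ be a unit vector in $\ell^2(\Irr(\CD))$ with finite support $\Phi$, and put $W:=\oplus_{Z\in\Phi}\ol{Z}Z$. We regard $r_Z$ as a morphism from $\one$ to $W$. The morphisms $a\otimes b$ with $a\in\CA(\ol{Z'},\ol{Z})$ and $b\in\CB(Z',Z)$ span a $*$-subalgebra of $\CP(W,W)$. Let $B$ be its weak closure. Since $E(a\otimes b)=E(a)\otimes E(b)$, the algebra $B$ is isomorphic to a corner of
\begin{align*}
\End_\CA(\oplus_{Z\in\Phi}\ol{Z})\vt\End_\CB(\oplus_{Z\in\Phi}Z),
\end{align*}
thus it is injective. For the same reason, the trace-preserving expectation $E_B$ maps $\CD(\ol{Z'}Z',\ol{Z}Z)$ onto $\CD(\ol{Z'},\ol{Z})\otimes\CD(Z',Z)$. In particular, $E_B(r_Zr_{Z'}^*)=\delta_{Z,Z'}d(Z)^{-1}1_{\ol{Z}Z}$. Put
\begin{align*}
\rho:=\sum_{Z\in\Phi}d(Z)^{1/2}r_Z,\quad v:=\sum_{Z\in\Phi}\xi_Z\,d(Z)^{-1/2}r_Z.
\end{align*}
Then $x\mapsto E_B(\rho x\rho^*)$ and $y\mapsto v^*yv$ are normal unital completely positive maps $P\to B\to P$. Their composition is
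\begin{align*}
\Psi_\xi=\sum_{Z,Z'\in\Phi}\xi_Z\xi_{Z'}\,T_{Z,Z'}T_{Z,Z'}^*,
\end{align*}
where $T_{Z,Z'}:L^2\CA(\ol{Z'},\ol{Z})\otimes L^2\CB(Z',Z)\to L^2(P)$ is given by $y\mapsto r_Z^*yr_{Z'}$.

For simple $U,V$, let $H_U$ and $K_V$ be the completions of $\CA(U,\one)$ and $\CB(V,\one)$ for the scalar-valued inner products $E(x^*x')$. The bijections \eqref{eq:frob} become unitaries
\begin{align*}
L^2\CA(\ol{Z'},\ol{Z})=\bigoplus_UH_U\otimes\CD(\ol{Z'},U\ol{Z}),\quad
L^2\CB(Z',Z)=\bigoplus_VK_V\otimes\CD(Z',ZV),
\end{align*}
and similarly $L^2(P)=\oplus_{U,V}H_U\otimes K_V\otimes\CD(\one,UV)$. In these terms, $T_{Z,Z'}=\oplus_{U,V}\id\otimes\id\otimes\kappa_{U,V}$, where
\begin{align*}
\kappa_{U,V}(s\otimes t)=(1_U\otimes r_Z^*\otimes1_V)(s\otimes t)r_{Z'}.
\end{align*}
This vanishes unless $V=\ol{U}$. In that case the target is spanned by the unit vector $d(U)^{-1/2}\ol{r}_U$, and $\ol{r}_U^{\,*}\kappa_{U,\ol{U}}(s\otimes t)=\Tr(s^\vee t)$, where $s^\vee\in\CD(Z\ol{U},Z')$ is the transpose of $s$. Transposition preserves $\|\cdot\|_2$, thus $\kappa_{U,\ol{U}}\kappa_{U,\ol{U}}^*=N_{Z\ol{U}}^{Z'}/d(U)$.

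We conclude that $\Psi_\xi$ acts on the summand of $L^2(P)$ labelled by $(U,\ol{U})$ as the scalar $\langle\xi\ol{U},\xi\rangle/d(U)\in[0,1]$. By amenability, a sequence of such maps converges to the identity pointwise in $\|\cdot\|_2$. Each of them factors through a semidiscrete algebra, so $P$ is semidiscrete.
\end{proof}

\section{Half-braidings on coarse bimodules}\label{sec:coarse}

In this section, $\CD$ is an amenable tensor C$^*$-category with a balanced realization over a II$_1$ factor $N$. We identify $\CD$ with its image, we write the relative tensor product over $N$ as juxtaposition, and we suppress associators and tensorators.

\subsection{Coarse bimodules}

Let $\CK$ be the category of $N$-$N$-bimodules $m$ which are normal $N\vt N^{op}$-modules of finite dimension $\dim m$. It carries the canonical traces with $\Tr(1_m)=\dim m$. A non-zero object $m$ is determined by its dimension, and $\End(m)$ is a II$_1$ factor. For $X,Y\in\CD$, the bimodule $XmY$ belongs to $\CK$ and has dimension $d(X)d(Y)\dim m$.

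Fix a free ultrafilter $\omega$ on $\N$. The category $\CK^\omega$ has the same objects as $\CK$, and its morphisms are the bounded sequences of morphisms modulo those with $\lim_\omega\|x_n\|_2=0$. The traces and the tensor products with $\CD$ pass to $\CK^\omega$.

\begin{lem}\label{lem:coarse}
The following hold for $m\neq0$, both in $\CK$ and in $\CK^\omega$.
\begin{enumerate}
\item The morphisms $XmY\to X'mY'$ which intertwine the actions of $\End(m)$ form the space $\CD(X,X')\otimes1_m\otimes\CD(Y,Y')$.
\item The partial traces $\End(Xm)\to\End(m)$ and $\End(mX)\to\End(m)$ preserve $\Tr$.
\end{enumerate}
\end{lem}

\begin{proof}
The module $m$ is a Morita equivalence between $N\vt N^{op}$ and its commutant. Thus the morphisms in (1) correspond to the intertwiners between the $N\vt N^{op}$-bimodules $X\otimes Y^{op}$ and $X'\otimes Y'^{\,op}$. Since $\CD$ is full, this proves (1) in $\CK$. It passes to $\CK^\omega$ because $(Q^\omega)'\cap M^\omega=(Q'\cap M)^\omega$ for every inclusion $Q\subset M$ of tracial von Neumann algebras.

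In (2) we may assume that $X$ is simple. Then $\End(m)\subset\End(Xm)$ is an irreducible subfactor, so it has only one normal conditional expectation. The partial trace divided by $d(X)$ is such an expectation, thus it preserves the normalized traces. As $\dim Xm=d(X)\dim m$, the claim follows in $\CK$, hence in $\CK^\omega$. The case of $mX$ is the same.
\end{proof}

\begin{defn}
A \textbf{half-braiding} on $m$, in $\CK$ or in $\CK^\omega$, is a family of unitaries $c_X:Xm\to mX$, natural in $X\in\CD$, such that $c_{XY}=(c_X\otimes1_Y)(1_X\otimes c_Y)$.
\end{defn}

\begin{thm}\label{thm:half}
The coarse bimodule $L^2(N)\otimes L^2(N)$ has a half-braiding with $\CD$.
\end{thm}

We first show that two approximate half-braidings are approximately unitarily equivalent. We then construct approximate half-braidings and arrange them into a Cauchy sequence.

\subsection{Uniqueness in the ultrapower}

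\begin{lem}\label{lem:factor}
Let $c$ be a half-braiding on $m\neq0$ in $\CK^\omega$ and let $Q:=\CK^\omega(m,m)$. For $x\in Q$, put $\partial_Xx:=(x\otimes1_X)c_X-c_X(1_X\otimes x)$. Then the von Neumann algebra
\begin{align*}
Q_0:=\{x\in Q:\partial_Xx=0,\ \forall X\in\CD\}
\end{align*}
satisfies $Q_0'\cap Q=\C1$. In particular, it is a factor.
\end{lem}

\begin{proof}
Divide all traces by $\dim m$, and denote by $\tau$ the tracial state of $Q$. Fix a projection $p\in Q$ with $\kappa:=(\tau(p)\tau(1-p))^{1/2}>0$, and put $K:=8/\kappa$. We claim that for every finite $S\subset\Irr(\CD)$ there are $x\in Q$ such that
\begin{align}\label{eq:goal}
\|x\|\leq K,\quad\|(1-p)xp\|_2^2\geq\kappa^2/8
\end{align}
and $\sum_{Y\in S}\|\partial_Yx\|_2^2$ is arbitrarily small. Since $\Irr(\CD)$ is countable, the diagonal argument in the ultrapower then gives $x\in Q_0$ satisfying \eqref{eq:goal}. Thus $p\notin Q_0'$, which proves the lemma.

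Let $v_X:=(1_{\ol{X}}\otimes c_X)(r_X\otimes1_m):m\to\ol{X}mX$, so that $v_X^*v_X=d(X)1_m$, and let
\begin{align*}
\Theta_X(x):=v_X^*(1_{\ol{X}}\otimes x\otimes1_X)v_X,\quad x\in Q.
\end{align*}
This is the partial trace of $c_X^*(x\otimes1_X)c_X$. Hence $\Theta_X$ is additive in $X$ and $\Theta_Y\Theta_X=\Theta_{XY}$. By Lemma \ref{lem:coarse}(2),
\begin{align}\label{eq:energy}
\|\partial_Yx^*\|_2^2=\|\partial_Yx\|_2^2=2d(Y)\|x\|_2^2-2\operatorname{Re}\tau(x^*\Theta_Y(x)).
\end{align}

For simple $X,Z$ and $y\in Q$, consider $v_Xyv_Z^*:\ol{Z}mZ\to\ol{X}mX$. The unitary group of $Q$ acts on such morphisms by conjugation on the middle factor. By Lemma \ref{lem:coarse}(1), the orthogonal projection of $v_Xyv_Z^*$ onto the fixed vectors is $\delta_{X,Z}\,\tau(y)d(X)^{-1}1$. This projection lies in the $\|\cdot\|_2$-closed convex hull of the orbit, and the same is true for finite tuples. Compressing with $v_X^*$ and $v_Z$, we find a random unitary $u\in Q$, taking finitely many values, such that
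\begin{align}\label{eq:avg}
\EE\big[\Theta_X(u)^*\,y\,\Theta_Z(u)\big]\approx\delta_{X,Z}\,\tau(y)1
\end{align}
in $\|\cdot\|_2$, with any prescribed precision and for any prescribed finite set of triples $(X,Z,y)$. We may assume that $u$ and $u^*$ have the same law. Indeed, we can replace $u$ by $u'u''^*$ for two independent copies $u',u''$, since a further average does not increase the distance to a fixed vector.

Let $\varepsilon>0$. By amenability, choose a finitely supported unit vector $\xi\geq0$ with $\sum_{Y\in S}(d(Y)-\langle\xi Y,\xi\rangle)<\varepsilon/4$. Put $T:=\sum_X\xi_X\Theta_X(u)$. Then $T^*$ has the same law as $T$, and $\Theta_Y(T)=\sum_Z(\xi Y)_Z\Theta_Z(u)$. By \eqref{eq:energy} and \eqref{eq:avg}, we can choose $u$ such that
\begin{align*}
\sum_{Y\in S}\EE\|\partial_YT\|_2^2\leq\varepsilon,\quad\EE[T^*yT]=\EE[TyT^*]\approx\tau(y)1\quad\text{for }y\in\{1,1-p\},
\end{align*}
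again with any prescribed precision.

The operator norm of $T$ may be large. We control it by a second randomization followed by a truncation. Let $T_j$ be the values of $T$ and $\lambda_j$ their probabilities. Enumerate the self-adjoint elements $\lambda_j^{1/2}\operatorname{Re}T_j$ and $\lambda_j^{1/2}\operatorname{Im}T_j$ as $(h_k)$, and put $h:=\sum_k\epsilon_kh_k$, where the $\epsilon_k$ are independent uniform signs. Then $\sum_kh_kyh_k=\EE[T^*yT]$ and $\EE\|\partial_Yh\|_2^2=\EE\|\partial_YT\|_2^2$. Expanding $h^4$ and using $|\tau(h_kh_lh_kh_l)|\leq\tau(h_k^2h_l^2)$, we get $\EE\,\tau(h^4)\leq3\|\sum_kh_k^2\|_2^2$. For a sufficient precision, we therefore have
\begin{align*}
\EE\,\tau(h^4)\leq4,\quad\EE\|(1-p)hp\|_2^2=\tau\Big(p\sum_kh_k(1-p)h_k\Big)\geq(3\kappa/4)^2.
\end{align*}
Let $x:=f(h)$, where $f(t):=\max(-K,\min(t,K))$. Then $\EE\|h-x\|_2^2\leq4/K^2=(\kappa/4)^2$, so $\EE\|(1-p)xp\|_2^2\geq\kappa^2/4$. Since $f$ is 1-Lipschitz, $\|f(a)-f(b)\|_2\leq\|a-b\|_2$ for self-adjoint $a,b$. With $a=c_Y^*(h\otimes1_Y)c_Y$ and $b=1_Y\otimes h$, this gives $\|\partial_Yx\|_2\leq\|\partial_Yh\|_2$. Hence, for some choice of the signs,
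\begin{align*}
\|(1-p)xp\|_2^2-\frac{\kappa^2}{8\varepsilon}\sum_{Y\in S}\|\partial_Yx\|_2^2\geq\frac{\kappa^2}{8}.
\end{align*}
This $x$ satisfies \eqref{eq:goal} and $\sum_{Y\in S}\|\partial_Yx\|_2^2\leq8\varepsilon K^2/\kappa^2$. The claim is proved.
\end{proof}

\subsection{Proof of Theorem \ref{thm:half}}

Let $m:=L^2(N)\otimes L^2(N)$, so $\dim m=1$. Let $\mathfrak{X}$ be the set of families of contractions $c_X\in\CK(Xm,mX)$, $X\in\Irr(\CD)$, with $c_\one=1_m$. We extend each family to all objects by naturality. Choose $\alpha_X>0$ with $\sum_X\alpha_Xd(X)<\infty$, and define
\begin{align*}
\operatorname{dist}(c,c')&:=\sum_X\alpha_X\|c_X-c'_X\|_2,\\
\Delta(c)&:=\sum_X\alpha_X\|c_X^*c_X-1\|_2+\sum_{X,Y}\alpha_X\alpha_Y\|c_{XY}-(c_X\otimes1_Y)(1_X\otimes c_Y)\|_2.
\end{align*}
Then $\mathfrak{X}$ is a complete metric space and $\Delta$ is continuous. As $\dim Xm=\dim mX<\infty$, the zeros of $\Delta$ are the half-braidings. The unitaries $u\in\End(m)$ act on $\mathfrak{X}$ by $(u\cdot c)_X:=(u\otimes1_X)c_X(1_X\otimes u^*)$, preserving $\operatorname{dist}$ and $\Delta$.

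\begin{lem}\label{lem:uniq}
For every $\varepsilon>0$ there is $\eta(\varepsilon)>0$ such that, if $\Delta(c),\Delta(c')<\eta(\varepsilon)$, then $\operatorname{dist}(c,u\cdot c')<\varepsilon$ for some unitary $u$.
\end{lem}

\begin{proof}
Otherwise there are $c^n,c'^n$ with $\Delta(c^n),\Delta(c'^n)\to0$ whose orbits stay at distance at least $\varepsilon$. They define half-braidings $c,c'$ on $m$ in $\CK^\omega$. Apply Lemma \ref{lem:factor} to $c\oplus c'$ on $m\oplus m$. The projections onto the two summands belong to the factor $Q_0$ and have the same trace, so they are equivalent in $Q_0$. This gives a unitary $u\in\End(m)^\omega$ with $c=u\cdot c'$. Lifting $u$ to a sequence of unitaries, we reach a contradiction.
\end{proof}

\begin{lem}\label{lem:approx}
We have $\inf_{\mathfrak{X}}\Delta=0$.
\end{lem}

\begin{proof}
We truncate the standard half-braiding of the induced object $L:=\oplus_{Z\in\Irr(\CD)}Zm\ol{Z}$, cf.\ \cite{i, ny}. For simple $Z,Z'$ and $w\in\CD(Z',XZ)$, put
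\begin{align*}
\hat w:=\big(d(Z)/d(Z')\big)^{1/2}(1_{\ol{Z'}X}\otimes\ol{r}_Z^{\,*})(1_{\ol{Z'}}\otimes w\otimes1_{\ol{Z}})(r_{Z'}\otimes1_{\ol{Z}})\in\CD(\ol{Z},\ol{Z'}X).
\end{align*}
The map $w\mapsto\hat w$ sends orthonormal bases of isometries to orthonormal bases of isometries. Summing over $Z$, $Z'$ and such a basis, we get a unitary
\begin{align*}
b_X:=\sum_{Z,Z',w}w^*\otimes1_m\otimes\hat w:XL\to LX,
\end{align*}
which is independent of the bases and natural in $X$. If $w=(1_X\otimes w_1)w_2$ with $w_1\in\CD(Z_1,YZ)$ and $w_2\in\CD(Z_2,XZ_1)$, then $\hat w=(\hat w_2\otimes1_Y)\hat w_1$. Thus $b_{XY}=(b_X\otimes1_Y)(1_X\otimes b_Y)$.

Let $\xi\geq0$ be a finitely supported unit vector and $a_Z:=\xi_Z/d(Z)$. Choose a totally ordered family of projections $p_Z\in\End(m)$ with $\Tr(p_Z)=a_Z^2$, and put $p:=\oplus_Z1_Z\otimes p_Z\otimes1_{\ol{Z}}$. Then $\dim pL=1$, so $pL\simeq m$. By the Cauchy--Schwarz inequality,
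\begin{align*}
\|b_X(1_X\otimes p)-(p\otimes1_X)b_X\|_2^2&=\sum_{Z,Z'}N_{XZ}^{Z'}d(Z)d(Z')\,|a_Z-a_{Z'}|\,(a_Z+a_{Z'})\\
&\leq\big(2d(X)-2\langle X\xi,\xi\rangle\big)^{1/2}\big(4d(X)\big)^{1/2}.
\end{align*}
Along a sequence as in \eqref{eq:amen}, this tends to zero for every $X$. Hence the compressions $(p\otimes1_X)b_X(1_X\otimes p)$, transported to $m$, are elements of $\mathfrak{X}$ with $\Delta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:half}]
By Lemma \ref{lem:approx}, choose $c^n\in\mathfrak{X}$ such that $\Delta(c^n)\to0$ and $\Delta(c^n),\Delta(c^{n+1})<\eta(2^{-n})$. By Lemma \ref{lem:uniq}, we can move each $c^{n+1}$ in turn within its orbit so that $\operatorname{dist}(c^n,c^{n+1})<2^{-n}$. The limit is a zero of $\Delta$.
\end{proof}

\begin{cor}\label{cor:seed}
Every amenable tensor C$^*$-category $\CD$ has a saturated enlargement $\CA$ such that $\CA(X,X)\simeq R$ for all $X\neq0$, and such that for every simple $X\not\simeq\one$ there is $z\in\CA(\one,\one)$ with $z\otimes1_X\neq1_X\otimes z$.
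\end{cor}

\begin{proof}
By Proposition \ref{prop:hy} we may take $N=R$. Let $c$ be a half-braiding on the coarse bimodule $m$. Put $\CA(X,Y):=\CK(Xm,Ym)$, with the trace of $\CK$, and embed $\CD$ by $t\mapsto t\otimes1_m$. Left tensoring is that of bimodules. Right tensoring by $Z$ sends $a\in\CA(X,Y)$ to
\begin{align*}
(1_Y\otimes c_Z^*)(a\otimes1_Z)(1_X\otimes c_Z).
\end{align*}
Conditions (1) and (2) of Definition \ref{def:enl} follow from the multiplicativity and the naturality of $c$.

The left partial trace in $\CA$ is the one of $\CK$. Since $c_{Z\ol{Z}}(\ol{r}_Z\otimes1_m)=1_m\otimes\ol{r}_Z$, the right partial trace of $b\in\CA(XZ,XZ)$ equals the right partial trace in $\CK$ of $(1_X\otimes c_Z)b(1_X\otimes c_Z^*)$. Thus both preserve $\Tr$, by Lemma \ref{lem:coarse}(2). If $a\in\CA(X,Y)$ and $t\in\CD(YZ,XZ)$ has right partial trace $t_0$, it follows that, in $\CA$,
\begin{align*}
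\Tr(t(a\otimes1_Z))=\Tr(t_0a)=\Tr(t_0E(a))=\Tr(t(E(a)\otimes1_Z)).
\end{align*}
So $E(a\otimes1_Z)=E(a)\otimes1_Z$, and similarly on the left. Hence $\CA$ is an enlargement. The algebras $\End(Xm)$ are amplifications of $R$, and $\CA$ is saturated since $\dim Xm<\infty$.

If $z\otimes1_X=1_X\otimes z$ in $\CA$ for all $z$, then $c_X$ intertwines the actions of $\End(m)$. By Lemma \ref{lem:coarse}(1), this forces $\CD(X,\one)\neq0$.
\end{proof}

\section{Realization of crossed products}\label{sec:crossed}

Let a countable group $\Gamma$ act on $\CD$ by strict tensor $*$-automorphisms $X\mapsto gX$. The \textbf{crossed product} $\CD\rtimes\Gamma$ consists of the finite direct sums of pairs $(X,g)$. The morphisms from $(X,g)$ to $(Y,h)$ are $\CD(X,Y)$ if $g=h$ and zero otherwise, and $(X,g)(Y,h):=(X(gY),gh)$.

\begin{thm}\label{thm:crossed}
If $\CD$ is amenable, then $\CD\rtimes\Gamma$ has a balanced realization over $R$.
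\end{thm}

\subsection{Products in a random order}\label{sec:random}

Let $\CA$ be as in Corollary \ref{cor:seed}. For $(n,g)\in\Z\times\Gamma$, we define an enlargement
\begin{align*}
\CA_{n,g}(X,Y):=\CA(g^{-1}X,g^{-1}Y),
\end{align*}
in which a morphism $t$ of $\CD$ is embedded as $g^{-1}t$, and tensoring by $Z$ means tensoring by $g^{-1}Z$ in $\CA$.

The group $\Gamma$ need not have an invariant linear order, but it has an invariant random one. Call a linear order $\prec$ on a finite set $J\subset\Z\times\Gamma$ \textbf{admissible} if $(n,g)\prec(n',g')$ whenever $n<n'$. The uniform distributions on admissible orders are compatible with restriction. They define a probability space $\Omega$ of orders on $\Z\times\Gamma$, in which different rows $\{n\}\times\Gamma$ are ordered independently.

Let $\CP_{J,\prec}$ be the ordered product of $(\CA_j)_{j\in J}$, and let
\begin{align*}
\CP_J(X,Y):=\bigoplus_{\prec\text{ admissible}}\CP_{J,\prec}(X,Y).
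\end{align*}
With the diagonal embedding of $\CD$ and the average of the traces, $\CP_J$ is an enlargement which contains each $\CA_j$, $j\in J$, diagonally. For $J\subset J'$, restriction of orders gives a trace-preserving embedding $\CP_J\subset\CP_{J'}$. Let $\CP$ be the tracial completion of $\bigcup_J\CP_J$. By Proposition \ref{prop:inj}, it is a saturated injective enlargement. The functions in $L^\infty(\Omega)$ act as central scalars on all its morphism spaces.

The identity maps
\begin{align*}
\CA_{n,h}(X,Y)\to\CA_{n+1,h}(X,Y),\quad\CA_{n,h}(X,Y)\to\CA_{n,gh}(gX,gY)
\end{align*}
cover measure-preserving transformations of $\Omega$. By the uniqueness in Proposition \ref{prop:prod}, they extend to commuting trace-preserving automorphisms $\sigma$ and $\gamma_g$ of $\CP$, compatible with tensoring. The automorphism $\sigma$ is the identity on $\CD$, and $\gamma$ is an action of $\Gamma$ which extends the given one.

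The coordinate $\Z$ serves to remove the center created by the random order. Let $\CM:=\CP\rtimes_\sigma\Z$. Thus $\CM(X,Y)$ is the tracial completion of the space of finite sums $\sum_kx_ku^k$, where $x_k\in\CP(X,Y)$, $uxu^*=\sigma(x)$ and $\Tr(\sum_kx_ku^k):=\Tr(x_0)$. We extend the tensoring functors and $\gamma_g$ by letting them act on the coefficients. Then $\CM$ is a saturated enlargement, and
\begin{align*}
M:=\CM(\one,\one)=\CP(\one,\one)\rtimes_\sigma\Z
\end{align*}
is an injective von Neumann algebra with separable predual and a faithful normal tracial state $\tau$.

\subsection{Proof of Theorem \ref{thm:crossed}}

Let $F(X,g):=L^2\CM(\one,X)$, with the $M$-$M$-bimodule structure
\begin{align}\label{eq:F}
x\cdot\xi\cdot y:=(x\otimes1_X)\,\xi\,\gamma_g(y).
\end{align}
The morphisms of $\CD$ act by composition, and they are bimodule maps by \eqref{eq:inter}. For $\xi\in\CM(\one,X)$ and $\eta\in\CM(\one,Y)$, the formula
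\begin{align*}
\xi\otimes_M\eta\mapsto(\xi\otimes1_{gY})\gamma_g(\eta)
\end{align*}
defines a natural isometric bimodule map $F(X,g)\otimes_MF(Y,h)\to F(X(gY),gh)$. It is onto: if $\sum_i\xi_i\xi_i^*=1_X$, then $\zeta=\sum_i(\xi_i\otimes1)(\xi_i^*\otimes1)\zeta$ for every $\zeta$ in the target. These unitaries are associative, so $F$ is a unitary tensor functor on $\CD\rtimes\Gamma$.

Let $X\in\Irr(\CD)$ and let $\xi=\sum_k\xi_ku^k\in F(X,g)$ be an $M$-central vector, where $\xi_k\in L^2\CP(\one,X)$. Then
\begin{align}\label{eq:central}
(x\otimes1_X)\xi_k=\xi_k\,\sigma^k\gamma_g(x),\quad\forall x\in\CP(\one,\one).
\end{align}
We claim that $\xi_k=0$ unless $(X,g,k)=(\one,e,0)$. For $z\in\CA(\one,\one)$, denote by $z_{n,h}$ its copy in $\CA_{n,h}$, and put
\begin{align*}
y_n:=z_{n,e}\otimes1_X-1_X\otimes z_{n+k,g}.
\end{align*}
If $(g,k)\neq(e,0)$, we take for $z$ a unitary of trace zero. Then $E(y_n^*y_n)=2\cdot1_X$ by Proposition \ref{prop:prod}(b). If $(g,k)=(e,0)$ and $X\neq\one$, we take $z$ as in Corollary \ref{cor:seed}. In both cases $E(y_n^*y_n)=\beta1_X$ in each ordered product containing $y_n$, with a constant $\beta>0$ which depends neither on $n$ nor on the order.

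Let $\eta\in\CP_J(\one,X)$. For large $n$, the indices $(n,e)$ and $(n+k,g)$ come after $J$ in every admissible order. The interchange law gives $\eta z_{n+k,g}=(1_X\otimes z_{n+k,g})\eta$. Applying \eqref{eq:indep} for each order, we get
\begin{align*}
\|(z_{n,e}\otimes1_X)\eta-\eta\,\sigma^k\gamma_g(z_{n,e})\|_2^2=\|y_n\eta\|_2^2=\beta\|\eta\|_2^2.
\end{align*}
By density, the left-hand side converges to $\beta\|\eta\|_2^2$ for every $\eta\in L^2\CP(\one,X)$. For $\eta=\xi_k$ it vanishes by \eqref{eq:central}, and the claim follows.

If $(X,g)=(\one,e)$, we are left with $\xi=\xi_0$, which is fixed by $\sigma$. For $x,y\in\CP_J(\one,\one)$ and large $n$, we have $\tau(x\sigma^n(y))=\tau(x)\tau(y)$, by \eqref{eq:indep} and the independence of the rows. Thus $\sigma$ is mixing and $\xi$ is a scalar. Therefore $M$ is a factor. It is injective and infinite-dimensional, so $M\simeq R$.

We have also shown that $F(X,g)$ has no non-zero central vector for any simple object $(X,g)$ other than the unit. A unitary tensor functor preserves duals, so Frobenius reciprocity implies that $F$ is fully faithful. The right dimension of $F(X,g)$ is $\Tr(1_X)=d(X)$, and its left dimension is the right dimension of its dual. Hence $F$ is balanced. \qed

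\section{Realization of graded extensions}\label{sec:graded}

\subsection{Reduction to crossed products}

\begin{prop}\label{prop:split}
Let $\CC=\oplus_{g\in\Gamma}\CC_g$ with $\CC_e$ amenable. There are an amenable tensor C$^*$-category $\CD$, an action of $\Gamma$ on $\CD$ by strict tensor $*$-automorphisms, and a fully faithful unitary tensor functor $G:\CC\to\CD\rtimes\Gamma$ which preserves the $\Gamma$-gradings.
\end{prop}

\begin{proof}
Let $I:=\Gamma\times\{0,1,2,\ldots\}$, viewed as a family of stacks, and let $\pi:I\to\Gamma$ be the first coordinate. For $a\in\Gamma$, let $s_a:I\sqcup\{*\}\to I$ be the bijection which pushes $*$ onto the stack $a$. Namely, $s_a(*)=(a,0)$, $s_a(a,n)=(a,n+1)$, and $s_a$ fixes the other stacks. The permutation $t_{a,b}:=s_as_b^{-1}$ moves the top element of the stack $b$ to the stack $a$. With $\lambda_g(a,n):=(ga,n)$, we have
\begin{align}\label{eq:t}
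t_{a,b}t_{b,c}=t_{a,c},\quad\lambda_gt_{a,b}\lambda_g^{-1}=t_{ga,gb}.
\end{align}
Let $H$ be the group generated by the $t_{a,b}$. Each $h\in H$ fixes all but finitely many stacks pointwise, and it is eventually a translation on each stack. In particular, $\pi(hi)=\pi(i)$ for all but finitely many $i$. The translation lengths give a homomorphism $H\to\oplus_\Gamma\Z$ whose kernel consists of finitely supported permutations. Thus $H$ is amenable.

Consider the pairs $(h,(X_i)_{i\in I})$, where $h\in H$,
\begin{align}\label{eq:deg}
X_i\in\CC_{\pi(i)^{-1}\pi(h^{-1}i)},
\end{align}
and $X_i=\one$ for all but finitely many $i$. The morphisms from $(h,(X_i))$ to $(h',(X'_i))$ are $\bigotimes_i\CC(X_i,X'_i)$ if $h=h'$, and zero otherwise. We define
\begin{align*}
(h,(X_i)_i)\,(k,(Y_i)_i):=(hk,(X_iY_{h^{-1}i})_i),\quad
g(h,(X_i)_i):=(\lambda_gh\lambda_g^{-1},(X_{\lambda_g^{-1}i})_i),
\end{align*}
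and likewise on morphisms. The product preserves \eqref{eq:deg} because the degrees telescope. The action of $g$ preserves it because $\pi(\lambda_gi)=g\pi(i)$. The dual of $(h,(X_i)_i)$ is $(h^{-1},(\ol{X}_{hi})_i)$. Completing under direct sums and subobjects, we get a countably generated tensor C$^*$-category $\CD$ with a strict action of $\Gamma$.

The category $\CD$ is graded by $H$. Its trivial component is the union of the finite Deligne powers of $\CC_e$, which is amenable: take tensor powers of vectors as in \eqref{eq:amen}. By Lemma \ref{lem:ext}, $\CD$ is amenable.

Denote by $X^{(i)}$ the family which is $X$ at $i$ and $\one$ elsewhere, and let $o:=(e,0)$. The permutation $t_{e,g}^{-1}$ sends $o$ to $(g,0)$, and it keeps every other point in its stack. Hence $(t_{e,g},X^{(o)})$ satisfies \eqref{eq:deg} for $X\in\CC_g$, and
\begin{align*}
G(X):=\big((t_{e,g},X^{(o)}),g\big)
\end{align*}
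defines a fully faithful $*$-functor. For $Y\in\CC_{g'}$, \eqref{eq:t} gives
\begin{align*}
G(X)G(Y)=\big((t_{e,g},X^{(o)})(t_{g,gg'},Y^{((g,0))}),gg'\big)=\big((t_{e,gg'},(XY)^{(o)}),gg'\big)=G(XY).
\end{align*}
The same identity holds for morphisms. Thus $G$ is a strict tensor functor on homogeneous objects, and we extend it additively.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

Let $\CD$ and $G$ be as in Proposition \ref{prop:split}, and let $F$ be the realization of $\CD\rtimes\Gamma$ over $M\simeq R$ constructed in Section \ref{sec:crossed}. Then $FG$ is a balanced realization of $\CC$. This proves the first statement.

For the second one, we say that a realization of $\CC$ has an \textbf{invariant central sequence} if there are unitaries $w_n$ of trace zero in the factor such that $\|w_n\cdot\xi-\xi\cdot w_n\|\to0$ for every vector $\xi$ in every bimodule of the realization. This property is invariant under conjugacy. The balanced realization $X\mapsto FG(X)\otimes L^2(R)$ over $M\vt R\simeq R$ has it, since the second factor has central sequences of unitaries of trace zero. If $\CC$ is not amenable, neither is $\Gamma$, by Lemma \ref{lem:ext}. The following lemma therefore completes the proof.

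\begin{lem}
If $\Gamma$ is not amenable, then $FG$ has no invariant central sequence.
\end{lem}

\begin{proof}
We use the notation of Section \ref{sec:random}. For a finite set $S\subset\Gamma$, let $H_S\subset L^2\CM(X,Y)$ be the closed span of the morphisms $fa_1\cdots a_ru^k$ of the following form. The $a_l\in\CA_{j_l}$ satisfy $E(a_l)=0$, the indices $j_l$ are distinct, the set of their $\Gamma$-coordinates is $S$, and $f\in L^\infty(\Omega)$ is supported on the orders with $j_1\prec\dots\prec j_r$. For $r=0$, the word is understood as a morphism of $\CD$.

Increasing words are total, and by repeated use of \eqref{eq:indep}, two such centered words with different sets of indices are orthogonal. Hence $L^2\CM(X,Y)=\oplus_SH_S$. Let $P_S$ be the projection onto $H_S$. It commutes with tensoring by $1_Z$, and $\gamma_gP_S=P_{gS}\gamma_g$. For finite $T\subset\Gamma$, the projection $e_T:=\sum_{S\subset T}P_S$ is the expectation onto the subcategory generated by $\CD$, $L^\infty(\Omega)$, $u$ and the $\CA_{n,g}$ with $g\in T$. For $h\notin S$, the projection
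\begin{align*}
P_S^h:=P_S+P_{S\cup\{h\}}=\sum_{T\subset S}(-1)^{|S\setminus T|}e_{T\cup\{h\}}
\end{align*}
is therefore $\CA_{0,h}$-bimodular.

Suppose that $(w_n)$ is an invariant central sequence. Fix $g\in\Gamma$, and write $G(X)=(Y,g)$ for some non-zero $X\in\CC_g$. By \eqref{eq:F},
\begin{align}\label{eq:inv}
\|(w_n\otimes1_Y)\xi-\xi\gamma_g(w_n)\|_2\to0,\quad\forall\xi\in\CM(\one,Y).
\end{align}
Let $h\in\Gamma$ and $0<\varepsilon<1$. Choose finitely many $\xi_i\in\CA_{0,h}(\one,Y)$ with $\sum_i\xi_i\xi_i^*=1_Y$. By Dixmier's averaging theorem in the factor $\CA_{0,h}(\one,\one)$, we can also arrange that $\|\sum_i\xi_i^*\xi_i-d(Y)1\|\leq\varepsilon d(Y)$. For $x\in L^2(M)$ we then have
\begin{align*}
\sum_i\|(x\otimes1_Y)\xi_i\|_2^2=d(Y)\|x\|_2^2,\quad
\Big|\sum_i\|\xi_ix\|_2^2-d(Y)\|x\|_2^2\Big|\leq\varepsilon d(Y)\|x\|_2^2.
\end{align*}
Apply the projections $P_S^h$ to \eqref{eq:inv} with $\xi=\xi_i$. It follows that the unit vectors $(\|P_S^hw_n\|_2)_{S\not\ni h}$ and $(\|P_S^h\gamma_g(w_n)\|_2)_{S\not\ni h}$ are at $\ell^2$-distance at most $\varepsilon+o(1)$. Since $\varepsilon$ is arbitrary,
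\begin{align}\label{eq:laws}
\sum_{S\not\ni h}\Big|\|P_S^hw_n\|_2^2-\|P_S^h\gamma_g(w_n)\|_2^2\Big|\to0.
\end{align}

Let $\nu_S\in\ell^1(\Gamma)$ be the uniform probability measure on $S$, with $\nu_\emptyset:=0$, and put $\mu_n:=\sum_S\|P_Sw_n\|_2^2\,\nu_S$. The same formula for $\gamma_g(w_n)$ gives the translate $g\mu_n$. Since $\|\nu_S-\nu_{S\setminus\{h\}}\|_1\leq2\nu_S(h)$, we deduce from \eqref{eq:laws} that
\begin{align*}
\|\mu_n-g\mu_n\|_1\leq2\mu_n(h)+2(g\mu_n)(h)+o(1).
\end{align*}
Averaging over $l$ distinct elements $h$ of the infinite group $\Gamma$ bounds the right-hand side by $4/l+o(1)$. Thus $\|\mu_n-g\mu_n\|_1\to0$ for every $g$. As $\Gamma$ is not amenable, $\|\mu_n\|_1\to0$, i.e., $\|w_n-P_\emptyset w_n\|_2\to0$.

Write $P_\emptyset w_n=\sum_kf_{n,k}u^k$ with $f_{n,k}\in L^\infty(\Omega)$. If $z\in\CA_{0,e}(\one,\one)$ is a unitary of trace zero, then $\|[z,P_\emptyset w_n]\|_2^2=2\sum_{k\neq0}\|f_{n,k}\|_2^2$. The sequence $(w_n)$ is central, so $\|w_n-f_{n,0}\|_2\to0$. Since $d(Y)\geq1$, there is an isometry $\xi\in\CA_{0,e}(\one,Y)$. It satisfies $(f_{n,0}\otimes1_Y)\xi=\xi f_{n,0}$, thus \eqref{eq:inv} gives $\|f_{n,0}-\gamma_g(f_{n,0})\|_2\to0$ for every $g$.

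Ordering each row by independent uniform labels exhibits $\Omega$ as a quotient of the Bernoulli shift of $\Gamma$ with base $[0,1]^\Z$. Bernoulli shifts of non-amenable groups have spectral gap, and $\tau(f_{n,0})=0$. Hence $\|f_{n,0}\|_2\to0$, which contradicts $\|w_n\|_2=1$.
\end{proof}

\subsection{Crossed braided categories and C$^*$-bicategories}

\begin{cor}\label{cor:braided}
For every group $\Gamma$, every countably generated unitary $\Gamma$-crossed braided tensor C$^*$-category can be realized over $R$.
\end{cor}

\begin{proof}
Such a category is graded, and its trivial component has a unitary braiding. A tensor C$^*$-category with a unitary braiding is amenable, by Theorem 5.31 in \cite{lro}. Thus Theorem \ref{thm:main} applies.
\end{proof}

Two tensor C$^*$-categories are \textbf{Morita equivalent} if one of them is equivalent to the category of special bimodules over a special C$^*$-Frobenius algebra in the other.

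\begin{cor}\label{cor:bicat}
Let $\bB$ be a small rigid C$^*$-bicategory with finite-dimensional centers. Assume that, for every object $a$ and every simple summand $p$ of its horizontal unit, the tensor C$^*$-category $p\otimes\bB(a,a)\otimes p$ is Morita equivalent to a category as in Theorem \ref{thm:main}. Then $\bB$ can be realized as finite bimodules over finite direct sums of copies of $R$.
\end{cor}

\begin{proof}
By Section 3.2 in \cite{gy}, a special C$^*$-Frobenius algebra of finite bimodules over a finite direct sum of II$_1$ factors $N$ determines an algebra $\widetilde N$ of the same kind. Its special bimodules are identified with the finite $\widetilde N$-$\widetilde N$-bimodules. The algebra $\widetilde N$ is contained in the commutant of $N$ on a finite module, so it is hyperfinite if $N$ is. In particular, realizability over $R$ is invariant under Morita equivalence, and each $p\otimes\bB(a,a)\otimes p$ has a realization over $R$.

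The proof of Theorem 1.1 in \cite{gy} starts from arbitrary realizations of such corners. It obtains all the algebras over which $\bB$ is realized by the operation $N\mapsto\widetilde N$ and by finite direct sums. With our choice of the initial realizations, they are all hyperfinite.
\end{proof}

\begin{rem}
Tensoring a realization over $R$ with the trivial bimodule of the hyperfinite III$_1$ factor keeps it fully faithful. Hence the categories in Theorem \ref{thm:main} and Corollary \ref{cor:braided} are also equivalent to full categories of endomorphisms of that factor, which is the one occurring in quantum field theory.
\end{rem}

\end{document}
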